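\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\Vb}{\mathbb V}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Lc}{\mathscr L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Kc}{\mathcal K}
\newcommand{\e}{\mathbf e}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
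\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Twisted CM values and derived periods]{Twisted CM values of Green functions and derived periods over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the theta lifts of all harmonic Maass forms of weight $-2r$ at twisted big CM cycles on Hilbert modular surfaces and their quaternionic forms. Modulo logarithms of algebraic numbers, the result is a bilinear expression in periods and derived periods of cusp forms along the closed geodesics of two real quadratic fields. As an application, the derived period of a newform of any even weight against any quartic ring class character of sign $+1$ is expressed by CM values of Green functions. No hypothesis is made on the order of vanishing of the $L$-function.
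\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The value of an automorphic Green function at a CM cycle has two parts. One is a sum of logarithms of algebraic numbers. The other depends on the cusp form which prevents the Green function from being a Borcherds form. For big CM cycles, Bruinier, Kudla and Yang \cite{BKY12} identified this second part with the derivative of a Rankin--Selberg integral. Their argument needs the Siegel--Weil formula, and so it only sees the sum over the whole cycle.

For cycles twisted by a character, the known results concern the first part. Li studied such cycles over non-Galois quartic CM fields in \cite{Li16}, and proved algebraicity for differences of CM values in \cite{Li23}. M.~Zhang \cite{Zhang26} obtained an explicit formula from a twisted Siegel--Weil formula and the deformed theta integrals of \cite{CL20,BLY22}. The input of the theta lift is weakly holomorphic in these results. Zhang asks what happens for harmonic Maass forms, and which $L$-function appears.

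In this paper we answer this question. The second part turns out to be a derivative of a product of two real quadratic toric periods, taken in the direction of the unit group. Such \emph{derived periods} were introduced by Bertolini and Darmon \cite{BD04}, for weight two and the trivial character. They are the archimedean counterpart of the first derivative of an anticyclotomic $p$-adic $L$-function, and are conjectured there to compute the Mazur--Tate circle pairing of two rational points.

Let $F$ be a real quadratic field with embeddings $\sigma_1,\sigma_2$, and write $t_i=\sigma_i(t)$. Let $E/F$ be a CM extension and $W=(E,\alpha\Nm_{E/F})$ with $\alpha_1<0<\alpha_2$. Taking the trace gives a rational quadratic space $V$ of signature $(2,2)$. Let $k_1\neq F$ be any real quadratic field, and $k_2$ the third quadratic subfield of $L=k_1F$. The quadratic character
\[
\chi(y/\bar y)=\chi_{k_1}(\Nm_{E/\Q}y),\qquad y\in\A_E^\times,
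\]
of $\SO(W)$ defines a twisted CM cycle $Z_\chi$ on the Shimura surface of $V$. It also determines a pair $(\eta_1,\eta_2)$ of Hecke characters of $k_1$ and $k_2$, up to a Dirichlet twist; see Lemma \ref{characters}.

For a real quadratic field $k$ with conjugation $'$, put
\[
\Lc_k:=\sum_{a\in k^\times}\Qb\,\log|a/a'|,\qquad \Lc:=\Lc_{k_1}+\Lc_{k_2}.
\]
Let $\pi$ be the representation of a newform of weight $2r+2$, and $\eta$ a totally even or totally odd character of $k$. Take an algebraic Betti class in $\pi$ and restrict its Eichler integral to a geodesic of $k$. Apart from periodic and exponential terms, the restriction is linear in the arc length. Averaging the slope and the intercept against $\eta$ gives
\[
P(\pi,\eta)\in\Qb,\qquad M(\pi,\eta)\in\C/\Lc_k,
\]
well defined up to a common factor in $\Qb^\times$; see Section \ref{sec:derived}. The first number is Waldspurger's period, which vanishes exactly when $L(\frac12,\pi\times\eta)$ does. The second is the derived period.

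Fix an even lattice in $V$. For a harmonic Maass form $f$ of weight $-2r$ attached to it, let $\Phi_f^r$ be the associated (higher) Green function and $\xi f$ the shadow of $f$.

\begin{theorem}[Twisted CM values]\label{main}
Let $r\geq0$. There are finitely many $\pi$, and vector valued cusp forms $g_\pi$ of weight $2r+2$ which belong to $\pi$ and have algebraic Fourier coefficients, such that
\[
\Phi_f^r(Z_\chi)\equiv\sum_\pi(g_\pi,\xi f)\Big[M(\pi,\eta_1)P(\pi^\vee,\eta_2)+P(\pi,\eta_1)M(\pi^\vee,\eta_2)\Big]\pmod\Lc
\]
for every harmonic Maass form $f$ of weight $-2r$ with algebraic principal part.
\end{theorem}

\begin{remark}
The $g_\pi$ are Shimizu lifts, given by \eqref{shimizu}, and the Petersson products $(g_\pi,\xi f)$ are algebraic. The level is arbitrary. The cycle $Z_\chi$ comes from the single space $W$, and is not combined with its conjugate as in \cite{Zhang26}.
\end{remark}

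The formula can be inverted. By a ring class character we mean a finite order Hecke character which is trivial on $\A_\Q^\times$.

\begin{theorem}[Derived periods]\label{converse}
Let $\pi$ have weight $2r+2$, arbitrary level and trivial central character. Let $\eta$ be a ring class character of a real quadratic field $k_1$. Assume that either
\begin{enumerate}
\item $\eta$ has order four and $\epsilon(\frac12,\pi\times\eta)=+1$, or
\item $\eta^2=1$ and both degree two factors of $L(s,\pi\times\eta)$ have sign $-1$.
\end{enumerate}
Then there are $k_2$ and $E$ such that $M(\pi,\eta)$ is congruent modulo $\Lc$ to a $\Qb$-linear combination of twisted CM values $\Phi_f^r(Z_\chi)$, where the $f$ have algebraic principal parts. In case (2) the surfaces are products of Shimura curves, and the CM points are pairs of Heegner points.
\end{theorem}

Case (1) is the main point. Here $L(s,\pi\times\eta)$ has degree four and in general does not factor. If it vanishes at the centre, it does so to order at least two, and Heegner points are not available. The theorem still expresses the derived period by archimedean local heights of special points. Case (2) is the setting of \cite{BD04}, in any even weight.

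For the cycles of \cite{Zhang26}, only one term of the bracket survives. In the notation used there, $E=\widetilde K_4$, $F=\widetilde F_2$, $k_2=F_2$, and $Ek_1$ is the Galois closure of $E$.

\begin{corollary}\label{cor}
Suppose that $k_2$ is the discriminant field of $V$. Then one can take $\eta_2=1$, and $\eta_1$ is a totally odd quartic ring class character. The bracket in Theorem \ref{main} is an algebraic multiple of
\[
\begin{cases}M(\pi,\eta_1)&\text{if }L(\frac12,\pi)L(\frac12,\pi\otimes\chi_{k_2})\neq0,\\ P(\pi,\eta_1)M(\pi,\eta_2)&\text{otherwise.}\end{cases}
\]
If $\epsilon(\frac12,\pi)=-1$, it is a $\Qb$-linear combination of logarithms of algebraic numbers and of Green functions of Shimura curves at pairs of Heegner points.
\end{corollary}

\subsection*{Proof strategy}
The theta integral of $\chi$ belongs to an Artin representation with projective image $(\Z/2\Z)^2$. This representation is induced from the totally real field $L$ as well as from $E$. The coincidence goes back to Hecke, and also underlies \cite{Li16,Zhang26}. We use it through the Kirillov model, which matches Schwartz functions at all places at once.

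A binary space with complex multiplication replaced by $L$ is a quaternion algebra containing $k_1$ and $k_2$. Its totally positive vectors describe intersections of two closed geodesics, as in \cite{Ric,DHRV,Bra,DJ}. We use the vectors of mixed sign, which describe disjoint lifts of these geodesics. They turn the twisted CM value into a double integral of the normal derivative of the resolvent kernel.

The inner integral is an Eichler integral plus a piecewise polynomial. This is the splitting of locally harmonic Maass forms due to Bringmann, Kane and Kohnen \cite{BKK15}, which we reprove in the form we need. In the outer integral, the Eichler integral gives the derived period and the jumps give the logarithms.

\subsection*{Outlook and generalization}
Our theorems hold modulo $\Lc$. We do not identify the logarithms with intersection numbers on an integral model, and we do not construct rational points when the analytic rank is two. The method also stops at quadratic $\chi$, since other characters have no second inducing field. For them one expects units of ring class fields of $E$ in place of the elements of $k_1$ and $k_2$.

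Section 2 sets up the characters and quaternion algebras, and Section 3 the twisted CM values. The twisted Siegel--Weil formula is proved in Section 4. Derived periods are constructed in Section 5. Section 6 computes the double integral in two ways and deduces the results above.

\section{Preliminaries}
A hat denotes finite adeles, and $\e(x)=e^{2\pi ix}$. Schwartz functions on finite adelic spaces take values in $\Qb\subset\C$ unless stated otherwise. Haar measures give rational volume to open compact subgroups.

\subsection{Number fields and characters}
Write $k_i=\Q(\sqrt{d_i})$. We fix real embeddings of $k_1,k_2$ which together induce $\sigma_2$ on $F$. Let $\tau$ generate $\Gal(L/F)$, and let $E^1,L^1$ be the norm one tori over $F$. Define
\[
\chi(y/\bar y)=\chi_{L/F}(\Nm_{E/F}y),\qquad \chi'(y/y^\tau)=\chi_{E/F}(\Nm_{L/F}y).
\]
At each real place of $F$, the character $\chi$ is trivial and $\chi'$ is the sign character of $\R^\times$.

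By Hilbert's Theorem 90, the map $(a,b)\mapsto a/b$ gives an exact sequence
\begin{equation}\label{tori}
1\to\Q^\times\to k_1^\times\times k_2^\times\to\{y\in L^\times:\Nm_{L/F}y\in\Q^\times\}\to1,
\end{equation}
and likewise on adelic points. Here $\Nm_{L/F}(a/b)=\Nm a/\Nm b$. We call finite order Hecke characters $\eta_1,\eta_2$ of $k_1,k_2$ \emph{compatible with $E$} if
\[
\eta_1(a)\eta_2(b)=\chi'(a/b)\qquad\text{for all ideles with }\Nm a=\Nm b.
\]

\begin{lemma}\label{characters}
\begin{enumerate}
\item There are finite order Hecke characters $\psi_E,\psi_L$ extending $\chi,\chi'$ such that $\Ind_E^F\psi_E\cong\Ind_L^F\psi_L$.
\item Compatible pairs exist. In such a pair, one character is totally even and the other is totally odd.
\item Let $\eta_1,\eta_2$ be ring class characters of opposite parity with $\eta_i^2=\mu\circ\Nm$ for one Dirichlet character $\mu$, $\mu^2=1$. Then they are compatible with some CM extension $E/F$.
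\end{enumerate}
\end{lemma}
\begin{proof}
(1) Embed $\Gal(EL/F)\cong(\Z/2\Z)^2$ in $\mathrm{PGL}_2(\C)$, and lift it to an Artin representation by Tate's theorem \cite[\S6]{Serre77}. The lift is induced from $E$ and from $L$. In both cases the quotient of the inducing character by its conjugate cuts out $EL$. This says that the inducing characters restrict to $\chi$ and $\chi'$.

(2) Take $\eta_1=\psi_L|_{k_1}$ and $\eta_2=\psi_L^{-1}|_{k_2}$. For the parity, evaluate the defining relation at infinity. The pairs $(a,b)=(-1,1)$ and $(1,-1)$ show that each $\eta_i$ has the same sign at both real places. The pair $a=b=(-1,1)\in\R^2$ has $\chi'(a/b)=-1$, so the two parities differ.

(3) By \eqref{tori}, $\eta_1(a)\eta_2(b)$ defines a quadratic automorphic character of $L^1$, equal to the sign at both real places. Its composite with $y\mapsto y/y^\tau$ is $\tau$-invariant, hence equals $\nu\circ\Nm_{L/F}$. It is trivial on $\A_F^\times$, so $\nu^2=1$. As $\nu$ is totally odd, it defines $E$.
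\end{proof}

\subsection{Quaternion algebras}\label{sec:quat}
Let $B$ be an indefinite quaternion algebra over $\Q$, possibly split. Fix $B\otimes\R\cong M_2(\R)$, defined over $\Qb\cap\R$. Then $B^\times$ acts on $\h$ by isometries, and the subgroup $B^+$ of elements of positive norm preserves the orientation.

Let $k\subset B$ be real quadratic, with a fixed real embedding. Put $k^+=k\cap B^+$, and choose $j\in B^\times$ with $ja=a'j$ for $a\in k$. Take $g_k\in\SL_2(\R)$ such that $g_k^{-1}ag_k=\operatorname{diag}(a,a')$, and such that the two nonzero entries of $g_k^{-1}jg_k$ have the same absolute value. The geodesic of $k$ is
\[
\gamma_k(u)=g_k(ie^u),\qquad u\in\R.
\]
An element $a\in k^\times$ translates $u$ by $\log|a/a'|$. A different choice of $j$ moves the origin by an element of $\Lc_k$.

Suppose that the geodesic of a trace zero element of $B$ crosses $\gamma_k$, and let $aj$ be the component of this element in $kj$. The crossing point is given by the ratio of the off-diagonal entries, namely
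\begin{equation}\label{crossing}
u=\tfrac12\log|a/a'|\in\Lc_k.
\end{equation}

We call $B$ \emph{marked} if embeddings of both $k_1$ and $k_2$ are given. Then $(ab)\cdot x=axb$ makes $B$ a line over $L$. There is a unique $F$-quadratic form $q_F$ on $B$ with $\tr q_F=\Nrd$, and $q_F(y\cdot x)=\Nm_{L/F}(y)q_F(x)$. Put $X=g_{k_1}^{-1}xg_{k_2}$. The field $L$ acts on the four entries of $X$ through its four real places, so all entries are nonzero for $x\neq0$. Moreover
\[
\sigma_2(q_F(x))=X_{11}X_{22},\qquad\sigma_1(q_F(x))=-X_{12}X_{21}.
\]
We set $\sgn(x):=\sgn(X_{11}X_{12})$.

\begin{lemma}\label{marked}
Every space $(L,\beta\Nm_{L/F})$, $\beta\in F^\times$, is $L$-linearly isometric to a marked quaternion algebra.
\end{lemma}
\begin{proof}
After multiplying $\beta$ by a norm, assume $\tr\beta\neq0$. Put $n=\tr(\sqrt{d_1}\sqrt{d_2}\,\beta)/\tr\beta$. The relations $i_1^2=d_1$, $i_2^2=d_2$, $i_1i_2+i_2i_1=2n$ define a marked quaternion algebra, because $n^2\neq d_1d_2$. In it $q_F(1)=\beta/\tr\beta$. Choose $x_0$ with $\Nrd x_0=\tr\beta$, and replace $i_2$ by $x_0^{-1}i_2x_0$. Then $q_F(x_0)=\beta$.
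\end{proof}

\section{Green functions and twisted CM cycles}
Let $q$ be the quadratic form of $V$, and $Q_{s-1}$ the Legendre function of the second kind. For a negative plane $z\subset V(\R)$, let $x_z$ be the projection of $x$ to $z$. For $m>0$, $\varphi\in\Sc(\wh V)$ and $\Re s>1$, put
\[
G_m(z,h;\varphi,s)=\sum_{x\in V,\ q(x)=m}\varphi(h^{-1}x)\,Q_{s-1}\Big(1+\frac{2|q(x_z)|}m\Big).
\]
The CM point is $z_0=W\otimes_{\sigma_1}\R$, and the value at the twisted CM cycle is
\[
G_m(Z_\chi;\varphi,s)=\int_{E^1\backslash\wh E^1}G_m(z_0,h;\varphi,s)\chi(h)\,dh.
\]
For $t\in F^\times$, define
\[
a_W(t,\varphi)=\int_{\wh E^1}\varphi(h^{-1}x)\chi(h)\,dh
\]
if $t=\alpha\Nm_{E/F}x$ with $x\in E$, and $a_W(t,\varphi)=0$ otherwise. The group $E^1$ acts simply transitively on these $x$, and $q(x_{z_0})=t_1$. Hence
\begin{equation}\label{cmsum}
G_m(Z_\chi;\varphi,s)=\sum_{\tr t=m,\ t_1<0}a_W(t,\varphi)\,Q_{s-1}\Big(\frac{t_2-t_1}m\Big).
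\end{equation}
We will see in Section 6 that this function is holomorphic at $s=1$.

Let $\varphi_\mu$ be the characteristic functions of the cosets of our lattice in its dual. If $f$ has principal part coefficients $c^+(-m,\mu)$, we set
\begin{equation}\label{phi}
\Phi_f^r(Z_\chi)=\sum_{m>0,\ \mu}c^+(-m,\mu)\,m^r\,G_m(Z_\chi;\varphi_\mu,r+1).
\end{equation}
Up to a rational normalization, this is the twisted CM value of the regularized theta lift of $f$; see \cite[\S4]{BEY21}. For $r=0$ the lift involves an additive constant, which $\chi$ removes.

We use two results of \cite[\S3]{BF04}. Every finite principal part that is symmetric in $\mu$ and supported on $m\equiv q(\mu)\bmod\Z$ occurs for some $f$. If $g$ is a cusp form of weight $2r+2$ for the Weil representation, with coefficients $b(m,\mu)$, then
\begin{equation}\label{BF}
\sum_{m>0,\ \mu}c^+(-m,\mu)b(m,\mu)=(g,\xi f).
\end{equation}

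\section{Twisted Siegel--Weil formulas}
Let $B$ be marked and $\varphi'\in\Sc(\wh B)$. Put
\[
a_B(t,\varphi')=\sgn(x)\int_{\wh L^1}\varphi'(h^{-1}\cdot x)\chi'(h)\,dh
\]
if $t=q_F(x)$ with $x\in B$, and $a_B(t,\varphi')=0$ otherwise. The factor $\sgn(x)$ makes this independent of $x$.

\begin{theorem}[Twisted Siegel--Weil formula]\label{tsw}
Let $\Sc\subset\Sc(\wh V)$ be a finite dimensional subspace, stable under the Weil representation of $\SL_2(\wh\Z)$. There are finitely many marked algebras $B$ and $\SL_2(\wh\Z)$-equivariant maps $\Sc\to\Sc(\wh B)$, $\varphi\mapsto\varphi_B$, such that
\begin{equation}\label{match}
a_W(t,\varphi)=\sum_Ba_B(t,\varphi_B)\qquad\text{whenever }t_1<0<t_2.
\end{equation}
Conversely, on this range of $t$, every $a_B(\cdot,\varphi')$ is a finite sum of functions $a_W(\cdot,\varphi)$, for various $\alpha$ with $\alpha_1<0<\alpha_2$.
\end{theorem}
\begin{proof}
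We first allow complex valued Schwartz functions. By Lemma \ref{characters}(1) and \cite[\S12]{JL70}, the characters $\psi_E$ and $\psi_L$ define the same representation of $\GL_2(\wh F)$. Let $\Kc=\otimes_v'\Kc_v$ be its Kirillov model. For $A\in\{E,L\}$, $\beta\in F^\times$ and a Schwartz function $\varphi$ on $\wh A$, put
\[
\Kc_\varphi(t)=|t|^{1/2}\int_{\wh A^1}\varphi(xh)\psi_A(xh)\,dh\qquad(t=\beta\Nm x,\ x\in\wh A^\times),
\]
and extend by zero to $\wh F^\times$.

By \cite[Propositions 1.5, 1.6, 3.2 and Theorem 4.6]{JL70}, the local versions of these functions fill $\Kc_v$ when $v$ splits in $A$. Otherwise $\Kc_v$ is the direct sum of its parts supported on the two cosets of $\Nm A_v^\times$, and they fill the part supported on $\beta\Nm A_v^\times$. At almost all places, the characteristic function of the integers gives the spherical vector. Two facts follow:
\begin{enumerate}
\item[(a)] the $\Kc_\varphi$ are exactly the elements of $\Kc$ supported on $\beta\Nm\wh A^\times$;
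\item[(b)] each element of $\Kc$ is a finite sum of elements supported on single cosets of $\Nm\wh A^\times$.
\end{enumerate}

Let $t\in F^\times$ satisfy $t_1<0<t_2$, and let $\beta$ have the same signs if $A=E$. If $t\in\beta\Nm\wh A^\times$, the Hasse norm theorem lets us take $x\in A$. The finite part of $\psi_A(x)$ is then inverse to the infinite part. That is $1$ for $A=E$. For $A=L$ it is $\pm\sgn(x)$ under the isometry of Lemma \ref{marked}, with a sign independent of $t$. Thus $|t|^{-1/2}\Kc_\varphi(t)$ equals $a_W(t,\varphi)$ or $\pm a_B(t,\varphi)$.

Now start from $\Kc_\varphi$ for one of the two fields, and decompose it by (b) for the other. Discard the cosets which contain no $t\in F^\times$ with $t_1<0<t_2$. In each remaining coset, take such an element as $\beta$ and apply (a). This proves \eqref{match} and the converse. A $\Qb$-linear projection $\C\to\Qb$ makes the resulting Schwartz functions $\Qb$-valued.

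It remains to arrange equivariance. Consider the series
\[
\Im(\tau_1)\sum_{t_1<0<t_2}a(t)\,\e(t_1\bar\tau_1+t_2\tau_2).
\]
For $a=a_W(\cdot,\varphi)$, it is the theta integral of $\chi$ with Gaussians at infinity. For $a=a_B(\cdot,\varphi')$, it is a constant multiple of Hecke's theta integral of $\chi'$, with the functions $(X\mp Y)e^{-\pi(X^2+Y^2)}$ of weight $\mp1$ at $\sigma_1,\sigma_2$. Indeed,
\[
\int_\R(Xe^{-u}\pm Ye^u)e^{-\pi(X^2e^{-2u}+Y^2e^{2u})}du=\begin{cases}\sgn(X)e^{-2\pi|XY|},&\pm XY>0,\\0,&\pm XY<0.\end{cases}
\]
So \eqref{match} is an equality of theta integrals of weight $(-1,1)$. By strong approximation it holds on $\SL_2(\A_F)$, and it is therefore preserved by the Weil representations of $\SL_2(\wh\Z)$. Choose the $\varphi_B$ linearly in $\varphi$, and average the maps over a finite quotient of $\SL_2(\wh\Z)$.
\end{proof}

\section{Eichler integrals and derived periods}\label{sec:derived}

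\subsection{Eichler potentials}
Let $\Delta=y^2(\partial_x^2+\partial_y^2)$. The functions $((z-w)(\bar z-w)/y)^r$ of $z=x+iy$, for $w\in\Qb$, span a $\Qb$-vector space $\Vb$ of dimension $2r+1$. It is stable under $B^\times$, and $\Delta$ acts on it by $r(r+1)$. Let $\Gamma$ be a neat congruence subgroup of the norm one group $B^1$.

\begin{definition}
An \emph{Eichler potential} is a smooth function $U$ on $\h$ such that $\Delta U=r(r+1)U$ and $U\circ g-U\in\Vb$ for all $g\in\Gamma$. At each cusp we require some $v\in\Vb\otimes\C$ for which $U-v$ is invariant under the stabilizer of the cusp and bounded near it.
\end{definition}

\begin{lemma}\label{potential}
Every parabolic class in $H^1(\Gamma,\Vb)$ is the class of an Eichler potential. The potential is unique up to $\Vb$ if $r>0$, and up to $\C$ if $r=0$.
\end{lemma}
\begin{proof}
For a cusp form $g$ of weight $2r+2$, consider
\[
\int_{z_*}^zg(w)\big((z-w)(\bar z-w)/y\big)^r\,dw.
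\]
This function and its complex conjugate have the required properties, with $\Vb\otimes\C$ in place of $\Vb$. By the Eichler--Shimura isomorphism, they span all parabolic classes. For an algebraic class, adding an element of $\Vb\otimes\C$ makes the cocycle algebraic.

A potential of the zero class becomes $\Gamma$-invariant after subtracting an element of $\Vb$. It is then bounded, since the translation invariant elements of $\Vb\otimes\C$ are multiples of $y^{-r}$. As $\Delta\leq0$ on $L^2(\Gamma\backslash\h)$, it vanishes if $r>0$ and is constant if $r=0$.
\end{proof}

For an oriented geodesic $\delta$, let $\kappa_\delta(z)$ be the hyperbolic sine of the signed distance from $z$ to $\delta$. Thus $\kappa_\delta=x/y$ for the upward imaginary axis. On functions of $\kappa=\kappa_\delta$, the equation $\Delta I=s(s-1)I$ reads
\begin{equation}\label{ode}
(1+\kappa^2)I''+2\kappa I'=s(s-1)I.
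\end{equation}
For $s=r+1$ it has a polynomial solution $p_r$ of degree $r$ and parity $r$. We normalize $p_r(0)=1$ for even $r$, and $p_r'(0)=1$ for odd $r$. If $\delta$ has algebraic endpoints, then $v_\delta:=p_r(\kappa_\delta)$ lies in $\Vb$.

A \emph{geodesic cycle} is a $\Gamma$-invariant sum $\sum n(\delta)\delta$, with $n(\delta)\in\Qb$, over the lifts of finitely many closed geodesics. Its \emph{step function} $R$ equals an element of $\Vb$ on each complementary region, and increases by $n(\delta)v_\delta$ when one crosses to the side $\kappa_\delta>0$. It is unique up to $\Vb$. Up to a fixed sign, the cocycle $R\circ g-R$ represents the Poincar\'e dual of $\sum n(\delta)\,\delta\otimes v_\delta$.

For $r=0$ we must still fix the constant in Lemma \ref{potential}. Every parabolic class is the class of a step function $R$, by Poincar\'e duality. We require that $U-R$ have algebraic mean on $\Gamma\backslash\h$.

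This condition does not depend on $R$, because a $\Gamma$-invariant step function has algebraic mean. Indeed, by Gauss--Bonnet, the area of each region is an integer multiple of $\pi$ minus the sum of its angles. Near a vertex, the function is a combination of $1$ and of characteristic functions of half-planes, so its weighted angle sum lies in $\pi\Qb$. Finally, the total area lies in $\pi\Q$.

From now on all potentials are normalized in this way. They are then unique up to $\Vb$ for all $r\geq0$.

\subsection{Derived periods}
Let $k\subset B$ be real quadratic, with fundamental unit $\varepsilon_k>1$, and put $\ell_k=\log\varepsilon_k\in\Lc_k$. For a function $U$ on $\h$, let $DU(u)$ be its value at $\gamma_k(u)$ if $r$ is even. If $r$ is odd, let it be the normal derivative there, towards $\kappa_{\gamma_k}>0$. Then $Dv_{\gamma_k}=1$, and $D\Vb$ lies in the $\Qb$-span of the $e^{nu}$ with $|n|\leq r$. The operator
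\[
\mathcal E=\prod_{n=1}^r(1-n^{-2}\partial_u^2)
\]
extracts the constant term of such a function. For a potential $U$ we therefore have
\begin{equation}\label{PM}
\ell_k\,\mathcal EDU(u)=P\,u+M+(\text{a periodic function of mean }0).
\end{equation}
Here $P\in\Qb$ and $M\in\C/\Lc_k$ depend only on the class of $U$. They are linear in the class, and do not change when $\Gamma$ shrinks or the origin moves by $\Lc_k$. If the closed geodesic has length $\ell\in\Q\ell_k$, then $P\ell/\ell_k$ is the period of the class over $\gamma_k\otimes v_{\gamma_k}$, for a fixed invariant form on $\Vb$.

For a small open compact $K\subset\wh B^\times$, let $H^K$ be the parabolic cohomology of $B^+\backslash(\h\times\wh B^\times/K)$ with coefficients in $\Vb$, and let $H=\varinjlim H^K$. The elements of $B^\times$ of negative norm induce an orientation reversing involution $\iota$, and
\[
H=\bigoplus_\pi\pi_f^B\otimes(H_\pi^+\oplus H_\pi^-).
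\]
Here $\pi$ runs through the cuspidal representations of $\GL_2(\A)$ of weight $2r+2$, with finite order central character, that transfer to $B^\times$. The $H_\pi^\pm$ are lines on which $\iota=\pm1$.

For $\omega\in H$ and $h\in\wh B^\times$, apply \eqref{PM} to the restriction of $\omega$ to $\h\times\{h\}$. This gives $P(\omega,h)$ and $M(\omega,h)$, both left invariant under $k^+$. Let $\eta$ be a totally even or totally odd finite order Hecke character of $k$. Define $P_\eta(\omega)$ and $M_\eta(\omega)$ as the averages of $\eta(a)P(\omega,a)$ and $\eta(a)M(\omega,a)$ over $a\in k^+\backslash\wh k^\times$. These are finite averages.

Both functionals transform by $\eta^{-1}$ under $\wh k^\times$. An element of $k^\times$ of negative norm translates $\gamma_k$ and reverses its normal. Hence both transform under $\iota$ by $(-1)^r$ times the parity of $\eta$.

We recall two theorems.
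\begin{enumerate}
\item (Tunnell--Saito \cite{Tun83,Sai93}.) The space $\Hom_{\wh k^\times}(\pi^B_f,\eta^{-1})$ has dimension at most one. It is nonzero for some indefinite $B$ exactly when the central character of $\pi$ is $\eta^{-1}|_{\A^\times}$ and $\epsilon(\frac12,\pi\times\eta)=1$. This $B$ is unique. Its component $B_p$ depends only on $\pi_p$ and $(\Ind\eta)_p$, and is split when $\pi_p$ is unramified.
\item (Waldspurger \cite{Wal85}.) For this $B$, the toric period is nonzero exactly when $L(\frac12,\pi\times\eta)\neq0$.
\end{enumerate}
By (1), on the $\pi$-part of $H$ we can write
\begin{equation}\label{mult}
P_\eta=P(\pi,\eta)\,\lambda_\eta,\qquad M_\eta=M(\pi,\eta)\,\lambda_\eta,
\end{equation}
with a single nonzero $\Qb$-valued functional $\lambda_\eta$. For $M_\eta$, one applies (1) after composing with arbitrary linear forms on $\C/\Lc_k$. If no $B$ exists, we set both numbers equal to $0$.

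All embeddings of $k$ are conjugate under $B^+$. So the pair $(P(\pi,\eta),M(\pi,\eta))$ is well defined up to a common factor in $\Qb^\times$. The archimedean toric functional does not vanish on the lowest weight vector, so (2) gives
\begin{equation}\label{wald}
P(\pi,\eta)\neq0\iff L(\tfrac12,\pi\times\eta)\neq0,
\end{equation}
whenever the central characters match. Changing the real embedding of $k$ reverses $\gamma_k$, and replaces $(P,M)$ by $(-1)^r(-P,M)$.

\subsection{Layer potentials}
Let $g_s(z,w)=-\frac1{2\pi}Q_{s-1}(\cosh d(z,w))$ be the fundamental solution of $\Delta-s(s-1)$. Define
\[
I_s^{\rm ev}(z,\delta)=\int_\delta g_s(z,w)\,|dw|,\qquad I_s^{\rm odd}(z,\delta)=-\int_\delta\partial_{n(w)}g_s(z,w)\,|dw|,
\]
using hyperbolic arc length. These are an even and an odd function of $\kappa_\delta(z)$. They solve \eqref{ode} for $\kappa\neq0$ and are $O(|\kappa|^{-\Re s})$. At $\kappa=0$, the derivative of the first and the value of the second jump by $1$. Put $I_s=I_s^{\rm odd}$ if $r$ is even, and $I_s=I_s^{\rm ev}$ if $r$ is odd.

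\begin{proposition}\label{split}
Let $\sum n(\delta)\delta$ be a geodesic cycle with step function $R$. Then $Y_s=\sum n(\delta)I_s(\cdot,\delta)$ converges for $\Re s>1$ and is holomorphic at $s=r+1$. Moreover:
\begin{enumerate}
\item $U=Y_{r+1}-R$ is a normalized Eichler potential.
\item If $\gamma_k$ does not occur in the cycle, then $\ell_k$ times the mean of the periodic function $DY_{r+1}$ is congruent modulo $\Lc_k$ to the intercept $M$ of $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $Y_s$ is the integral, over a compact cycle, of the resolvent kernel of $\Gamma\backslash\h$ or of its normal derivative. This kernel converges for $\Re s>1$ and is $O(y^{1-\Re s})$ in the cusps. It continues to $s=1$, where its pole is simple with constant residue \cite[Chapters 5--7]{Iwa02}. For $r=0$ the normal derivative removes the pole. So $Y_{r+1}$ exists and is bounded in the cusps.

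(1) Let $I$ be the solution of \eqref{ode} on $\R$ that agrees with $I_{r+1}$ for $\kappa>0$. For $\kappa<0$ we have $I_{r+1}=-(-1)^rI(-\kappa)$. The two branches differ by $I(\kappa)+(-1)^rI(-\kappa)$. This solution has parity $r$, and the jump condition shows that it equals $p_r$. Hence $U$ is smooth across every $\delta$.

The cocycle of $U$ is that of $-R$, and $R$ has no jumps near the cusps. So $U$ is an Eichler potential. Let $r=0$. The integral of the resolvent kernel over $z$ is independent of $w$, so $Y_s$ has mean zero. This persists at $s=1$, and $U$ is normalized.

(2) The operator $\mathcal E$ preserves the mean of a periodic distribution. So we integrate $\mathcal EDU+\mathcal EDR$ over a period $[u_0,u_0+\ell]$, where $u_0\in\Q\ell_k$ is not a crossing point. By \eqref{PM}, the first term gives $(\ell/\ell_k)M$ modulo $\Lc_k$.

Let $u_1,\dots,u_N$ be the crossing points in this interval, counted once for each geodesic. Then
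\[
DR=Dv_0+\sum_i\pm n(\delta_i)\,1_{u>u_i}\,Dv_{\delta_i},\qquad v_0\in\Vb.
\]
Along $\gamma_k$, the function $\kappa_{\delta_i}$ is a multiple of $\sinh(u-u_i)$, and its normal derivative is constant. Hence $Dv_{\delta_i}$ is even in $u-u_i$. Let $b_i\in\Qb$ be its constant term. Since $\mathcal E$ preserves parity,
\[
\mathcal E\big((1_{u>u_i}-\tfrac12)Dv_{\delta_i}\big)-(1_{u>u_i}-\tfrac12)b_i
\]
is an odd distribution supported at $u_i$, and so has integral zero. The second term is therefore
\[
\ell\,\mathcal EDv_0+\sum_i\pm n(\delta_i)\,b_i\,(u_0+\ell-u_i).
\]
This lies in $\Lc_k$ by \eqref{crossing}.
\end{proof}

\section{Twisted integrals of Green functions}

\subsection{Matching archimedean parts}
Let $\gamma(u)=ie^u$. For $X\in\GL_2^+(\R)$ with nonzero entries, put
\[
A_s(X)=\int_\R DI_s(\cdot,X\gamma)(u)\,du,\qquad C=\frac{X_{11}X_{22}+X_{12}X_{21}}{\det X},
\]
where $D$ is taken along $\gamma$.

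\begin{lemma}\label{arch}
For $\Re s>1$,
\[
A_s(X)-A_s(X^{-1})=\begin{cases}-2\sgn(X_{11}X_{12})\,Q_{s-1}(C),&C>1,\\0,&C<1.\end{cases}
\]
\end{lemma}
\begin{proof}
A direct calculation gives
\[
\kappa_{X\gamma}(\gamma(u))=-(X_{11}X_{12}e^{-u}+X_{21}X_{22}e^u)/\det X.
\]
Suppose first that $r$ is even. If $|C|<1$, this is an odd function about some point, so $A_s(X)=0$. If $|C|=\cosh\varrho>1$, it equals $-\sgn(X_{11}X_{12})\sinh\varrho\cosh u$ after a shift of $u$.

For any function $I$ and $\kappa=\sinh\varrho\cosh u$, one has
\[
\big(\partial_\varrho^2+\coth\varrho\,\partial_\varrho-\sinh^{-2}\!\varrho\;\partial_u^2\big)I(\kappa)=(1+\kappa^2)I''(\kappa)+2\kappa I'(\kappa).
\]
So $\int_\R I_s^{\rm odd}(\sinh\varrho\cosh u)\,du$ solves Legendre's equation in $\cosh\varrho$. It decays at infinity. It is asymptotic to $\log(1/\varrho)$ as $\varrho\to0$, because $I_s^{\rm odd}(0^+)=\frac12$. Thus it equals $Q_{s-1}(\cosh\varrho)$, and
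\begin{equation}\label{A}
A_s(X)=-\sgn(X_{11}X_{12})\sgn(C)^r\,Q_{s-1}(|C|)\,1_{|C|>1}
\end{equation}
for even $r$.

Replacing $X$ by $X^{-1}$ preserves $C$. For $|C|>1$ it multiplies $\sgn(X_{11}X_{12})$ by $-\sgn(C)$. By Fubini's theorem, $A_s(X)$ for odd $r$ is $-A_s(X^{-1})$ for even $r$. Hence \eqref{A} holds for all $r$, and the lemma follows.
\end{proof}

\subsection{The geometric side}
Let $B$ be marked, $(\eta_1,\eta_2)$ compatible with $E$, and $\gamma_i=\gamma_{k_i}$. We scale the measure on $\wh k_i^\times$ so that the compact group $k_i^+\backslash(\R\times\wh k_i^\times)$ has volume $\ell_{k_i}$. Let $T\colon\wh B^\times\to\Qb$ be compactly supported and bi-invariant under $K$. Put
\[
Y_s(z,h)=\sum_{x\in B^+/k_2^+}n(x,h)\,I_s(z,x\gamma_2),\qquad n(x,h)=\int_{\wh k_2^\times}T(h^{-1}xb)\eta_2(b)\,db.
\]
For each $h$, this is the layer potential of a geodesic cycle for $B^+\cap hKh^{-1}$. Define
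\[
J_1(T,s)=\int_{k_1^+\backslash(\R\times\wh k_1^\times)}\eta_1(a)\,DY_s(\cdot,a)(u)\,du\,da,
\]
with $D$ taken along $\gamma_1$. Define $J_2(T,s)$ by interchanging the indices $1,2$ and replacing $T$ by $T^\vee(g)=T(g^{-1})$.

We call $K$ \emph{adapted} if $\eta_1$ is trivial on $K\cap\wh k_1^\times$ and $\Nrd(K\cap\wh k_1^\times)=\Nrd K$. Any sufficiently small $K_0$ contains an adapted subgroup, namely the elements with norm in $\Nrd(K_0\cap\wh k_1^\times)$. For a bi-$K$-invariant $\varphi'\in\Sc(\wh B)$ and $m\in\Q_{>0}$, put
\[
T_m(\varphi')=\varphi'\cdot1_{\Nrd\in m\Nrd K}.
\]

\begin{proposition}\label{geom}
Let $K$ be adapted. There is $c\in\Q^\times$, independent of $m$ and $\varphi'$, such that
\[
(J_1-J_2)(T_m(\varphi'),s)=c\sum_{\tr t=m,\ t_1<0}a_B(t,\varphi')\,Q_{s-1}\Big(\frac{t_2-t_1}m\Big)
\]
for $\Re s>1$. For arbitrary $T$, the difference $(J_1-J_2)(T,s)$ is a $\Qb$-linear combination of such sums.
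\end{proposition}
\begin{proof}
The integrals converge absolutely, since the two families of geodesics are compact and cross transversally. The stabilizer of any $x\in B^\times$ in $k_1^\times\times k_2^\times$ is $\Q^\times$. Put
\[
O(x)=\int_{\Q^\times\backslash(\wh k_1^\times\times\wh k_2^\times)}T(a^{-1}xb)\eta_1(a)\eta_2(b)\,da\,db.
\]
Unfolding gives $J_1=\sum O(x)A_s(X)$ and $J_2=\sum O(x)A_s(X^{-1})$, where $x$ runs over $k_1^+\backslash B^+/k_2^+$. For $t=q_F(x)$ we have $C=(t_2-t_1)/\tr t$. So Lemma \ref{arch} gives
\[
J_1-J_2=-2\sum_{x,\ t_1<0}\sgn(x)\,O(x)\,Q_{s-1}\Big(\frac{t_2-t_1}{\tr t}\Big).
\]
Each orbit of $k_1^\times\times k_2^\times$ contains two of these double cosets. They contribute equally, as $\eta_1$ and $\eta_2$ have opposite parity.

Let $T=T_m(\varphi')$. If $O(x)\neq0$, then $\Nrd(x)/m$ is a norm from $L$ to $F$ at every place, because $K$ is adapted. By the Hasse norm theorem and \eqref{tori}, the orbit of $x$ meets $\{\Nrd=m\}$. It does so in a single $L^1$-orbit, which is determined by $t=q_F(x)$.

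For $\Nrd x=m$, use the invariance under $K\cap\wh k_1^\times$ to restrict the integral $O(x)$ to $\Nm a=\Nm b$. Then \eqref{tori} and compatibility show that $\sgn(x)O(x)$ is a fixed positive rational multiple of $a_B(t,\varphi')$. This proves the formula.

For arbitrary $T$, take $K$ adapted and cut $T$ into pieces on which the norm lies in one coset of $\Nrd K$. Suppose that a piece has $O(x)\neq0$ for some $x\in B^+$. Then a translate $T(a^{-1}\cdot b)$ of it is supported on $\Nrd\in m\Nrd K$, with $m=\Nrd x$. Translation multiplies $O$ by a root of unity. The translate has the form $T_m(\varphi')$ with $\varphi'$ left invariant under $K\cap\wh k_1^\times$, which is the only invariance used above.
\end{proof}

\subsection{The spectral side}
The cup product $(\cdot,\cdot)$ on $H^K$ is perfect and skew-symmetric. It pairs opposite eigenspaces of $\iota$, and the Hecke operators $T$ and $T^\vee$ are adjoint. Choose bases with $(\omega_i,\omega_j^\vee)=\delta_{ij}$.

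\begin{proposition}\label{spec}
The functions $J_1,J_2$ are holomorphic at $s=r+1$. There is $c'\in\Qb^\times$, independent of $T$, such that
\[
(J_1-J_2)(T,r+1)\equiv c'\sum_i\Big[M_{\eta_1}(T\omega_i)P_{\eta_2}(\omega_i^\vee)+P_{\eta_1}(T\omega_i)M_{\eta_2}(\omega_i^\vee)\Big]\pmod\Lc.
\]
\end{proposition}
\begin{proof}
Apply Proposition \ref{split} to each $Y_s(\cdot,h)$. This gives holomorphy, and the potentials define a class $\omega\in H^K$. Since $k_1\neq k_2$, no $x\gamma_2$ coincides with $\gamma_1$. Hence
\[
J_1(T,r+1)\equiv M_{\eta_1}(\omega).
\]
The class $\omega$ is Poincar\'e dual to the cycle $\sum n(x,h)\,x\gamma_2\otimes v_{x\gamma_2}$, up to a fixed sign. This cycle is the image under $T$ of the $\eta_2$-weighted geodesic cycle of $k_2$. So
\[
(\omega,\theta)=c'P_{\eta_2}(T^\vee\theta)\qquad(\theta\in H^K).
\]
Our normalization of measures makes $c'$ independent of the quadratic field. In the same way, $J_2(T,r+1)\equiv M_{\eta_2}(\omega^*)$, where $(\omega^*,\theta)=c'P_{\eta_1}(T\theta)$. By adjointness and skew-symmetry,
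\[
\omega=c'\sum_iP_{\eta_2}(\omega_i^\vee)\,T\omega_i,\qquad\omega^*=-c'\sum_iP_{\eta_1}(T\omega_i)\,\omega_i^\vee.
\]
The claim follows.
\end{proof}

Let $\Lambda(\pi)$ denote the bracket in Theorem \ref{main}. Choose the bases compatibly with the decomposition of $H^K$, and put
\[
b_\pi(T)=\sum_{\omega_i\text{ in the }\pi\text{-part}}\lambda_{\eta_1}(T\omega_i)\,\lambda_{\eta_2}(\omega_i^\vee)\in\Qb.
\]
We take $b_\pi=0$ if one of the functionals does not exist on $B$. By \eqref{mult}, Proposition \ref{spec} becomes
\begin{equation}\label{final}
(J_1-J_2)(T,r+1)\equiv c'\sum_\pi b_\pi(T)\,\Lambda(\pi)\pmod\Lc.
\end{equation}
Here $b_\pi(T)=\langle\pi_f^B(T)v,\tilde v\rangle$, where the $K$-fixed vectors $v,\tilde v$ represent $\lambda_{\eta_2},\lambda_{\eta_1}$. The parities of $\eta_1,\eta_2$ are opposite, so the two functionals live on $\iota$-eigenspaces that are dual to each other.

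\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{tsw} to the span of the $\varphi_\mu$. For each $B$, choose one small adapted $K$ under which all the $\varphi_{\mu,B}$ are bi-invariant. Equation \eqref{cmsum} and Proposition \ref{geom} give the exact identity
\[
G_m(Z_\chi;\varphi_\mu,s)=\sum_Bc_B^{-1}\,(J_1-J_2)(T_m(\varphi_{\mu,B}),s).
\]
In particular, the left side is holomorphic at $s=r+1$. By \eqref{final},
\[
m^rG_m(Z_\chi;\varphi_\mu,r+1)\equiv\sum_\pi b_\pi(m,\mu)\,\Lambda(\pi)\pmod\Lc,
\]
where the sum is finite and
\begin{equation}\label{shimizu}
b_\pi(m,\mu)=m^r\sum_B\frac{c'_B}{c_B}\big\langle\pi_f^B(T_m(\varphi_{\mu,B}))v_B,\tilde v_B\big\rangle.
\end{equation}

We now use the theorem of Eichler and Shimizu \cite{Shi72}; see also \cite[\S2.2]{YZZ13}. The series
\[
\sum_{m>0}m^r\langle\pi_f^B(T_m(\varphi'))v,\tilde v\rangle\,\e(m\tau)
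\]
is a fixed multiple of the theta lift of $v\otimes\tilde v$ from $\SO(B,\Nrd)$ to $\SL_2$, with finite Schwartz function $\varphi'$. It is a cusp form of weight $2r+2$ in the restriction of $\pi$, and it is equivariant in $\varphi'$ for the Weil representation.

The maps $\varphi\mapsto\varphi_B$ are equivariant too. So the $b_\pi(m,\mu)$ are the coefficients of a vector valued cusp form $g_\pi$. Multiply by $c^+(-m,\mu)$, sum, and apply \eqref{phi} and \eqref{BF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $\eta_1=\eta$, and let $B$ be the algebra attached to $(\pi,\eta_1)$. We first construct $(k_2,\eta_2)$ with $P(\pi,\eta_2)\neq0$ on the same $B$.

Write $\rho_1:=\Ind_{k_1}^\Q\eta_1$ as $\Ind_N^\Q\nu$ with $\nu^2=1$. In case (1), the image of $\rho_1$ is dihedral of order $8$, and $N$ is the fixed field of a Klein four subgroup. This field is real, since complex conjugation acts by a scalar. In case (2), take $N=\Q\times\Q$. In both cases $\eta_1^2=\mu\circ\Nm$, where $\mu$ is the character of $N/\Q$.

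Let $S$ be the set of primes at which $\pi$ or $\rho_1$ ramifies, and choose $p\notin S$ with $\rho_1(\mathrm{Frob}_p)=1$. Consider quadratic characters $\nu_0$ of $N$ which are
\begin{enumerate}
\item[(i)] trivial at the places above $S$;
\item[(ii)] equal to the sign at both real places;
\item[(iii)] unramified at the two places above $p$, with Frobenius values $1$ and $-1$.
\end{enumerate}
Twisting $\pi_N\otimes\nu$ by $\nu_0$ multiplies the root number at a finite place $v$ by $\nu_{0,v}(-1)$, and does not change it at a real place. So the global sign stays $+1$ in case (1). In case (2), both signs change from $-1$ to $+1$.

By Friedberg--Hoffstein \cite[Theorem B]{FH95}, a self-dual cuspidal representation of $\GL_2$ over a number field has a quadratic twist with nonzero central value in any class of twists, given by finitely many local conditions, in which the sign $+1$ occurs. In case (1), $\pi_N$ is cuspidal because $N$ is real and the weight is at least two. Hence we can choose $\nu_0$ with
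\[
L(\tfrac12,\pi\otimes\rho_2)\neq0,\qquad\rho_2:=\Ind_N^\Q(\nu\nu_0).
\]

Let $k_2$ be the field of $\det\rho_2$. It is real by (ii). By (iii), it is quadratic and different from $k_1$. Since $\rho_2$ is orthogonal, $\rho_2=\Ind_{k_2}^\Q\eta_2$ for a ring class character $\eta_2$. The representation $\operatorname{Sym}^2\rho_2=1\oplus\Ind\eta_2^2$ contains $\Ind_N^\Q1=1\oplus\mu$, so $\eta_2^2=\mu\circ\Nm$. By (ii), $\eta_1$ and $\eta_2$ have opposite parity, and Lemma \ref{characters}(3) provides $E$. By (i), the algebra attached to $(\pi,\eta_2)$ is again $B$. Finally $P(\pi,\eta_2)\neq0$ by \eqref{wald}.

Take $K$ so small that $\lambda_{\eta_1}$ and $\lambda_{\eta_2}$ are nonzero on $K$-fixed vectors. The nonzero spaces of $K$-fixed vectors in the $\pi_f^B$ are pairwise non-isomorphic simple Hecke modules. So some $T$ has $b_\pi(T)=1$ and kills all other constituents of $H^K$. By \eqref{final}, $c'\Lambda(\pi)\equiv(J_1-J_2)(T,r+1)$.

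By Proposition \ref{geom}, the converse part of Theorem \ref{tsw} and \eqref{cmsum}, the right side is a $\Qb$-linear combination of values $G_m(Z_\chi;\varphi,r+1)$. Each of these is a value $\Phi_f^r(Z_\chi)$, for a suitable lattice and a suitable $f$.

Now repeat the argument with the other real embedding of $k_2$. This interchanges $\sigma_1$ and $\sigma_2$, and changes the relative sign of the two terms of $\Lambda(\pi)$. Combining the two results gives $M(\pi,\eta_1)P(\pi,\eta_2)$, and hence $M(\pi,\eta_1)$.

In case (2), we have $\chi_{E/F}(\Nm a)=\chi'(a/a')=\eta_i(a)^{\pm2}=1$ for all ideles $a$ of $k_i$, $i=1,2$. So $\chi_{E/F}$ is trivial on $\A_\Q^\times$, which means that $V$ has square discriminant. Then $V$ is an indefinite quaternion algebra, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis says that $\chi_{E/F}$ restricts to $\chi_{k_2}$ on $\A_\Q^\times$. So $\chi'(b/b')=\chi_{k_2}(\Nm b)=1$ for ideles $b$ of $k_2$, and $\eta_2$ factors through the norm. After a Dirichlet twist, $\eta_2=1$. Then $\eta_1$ is trivial on $\A_\Q^\times$ and totally odd, and $\eta_1^2=\chi_{k_2}\circ\Nm\neq1$. Only $\pi$ with trivial central character contribute, so $\pi^\vee\cong\pi$.

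Choose the element $j$ of Section \ref{sec:quat} for $k_2$ in $B^+$. It normalizes $k_2$ and acts on $\gamma_2$ by $u\mapsto-u$, reversing the normal. Hence
\[
P_{\eta_2}(j\omega)=-(-1)^rP_{\eta_2}(\omega),\qquad M_{\eta_2}(j\omega)=(-1)^rM_{\eta_2}(\omega).
\]
Both functionals are multiples of $\lambda_{\eta_2}$ on the $\pi$-part. So at most one of $P(\pi,\eta_2)$ and $M(\pi,\eta_2)$ is nonzero. Together with \eqref{wald}, this gives the two cases.

Suppose that $\epsilon(\frac12,\pi)=-1$. Then we are in the second case. Moreover $M(\pi,\eta_2)=0$ by definition unless $\epsilon(\frac12,\pi\otimes\chi_{k_2})=-1$, and then Theorem \ref{converse}(2) applies to it.
\end{proof}

\end{document}
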